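# A short proof of the limit theorems for longitudinal censored quantile regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Fygenson (2009) established strong consistency and asymptotic normality of Powell's censored quantile estimator for longitudinal data. They also found the null and local-alternative limits of a rank score test. We derive all of these results from one uniform estimate, proved by a single union bound. The proof is self-contained and uses no chaining, maximal inequality or general theorem on M-estimators. Several of the original assumptions turn out to be unnecessary.

## 1. Previous work and what is new

For independent observations, Powell [10, 11] proved consistency by a uniform law of large numbers, and normality by extending a theorem of Huber [6]. The simplest treatment I know is Pollard's [9, §11], for the independent median case. It rests on maximal inequalities obtained by symmetrization, chaining and pseudodimension bounds. See also Rao and Zhao [12] and, for tests, Zhao [16].

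The elementary convexity method of Hjort and Pollard [5] does not apply directly, because Powell's criterion is not convex. Recent work on related censored estimators still relies on empirical process theory [2, 13].

The longitudinal results are Theorems 2.1 and 2.2 of Wang and Fygenson [14], and I know of no other proof of them. We give a simpler proof of both.

| Step | Proof in [14] | Proof here |
|---|---|---|
| Strong consistency | White's lemma [15] and Powell's argument | Inequality (14) |
| Rate and linear representation | A count of zero residuals, then six conditions of the He–Shao theorem [4] | Inequality (14), then completing a square |
| Rank score expansion | A further chaining argument | The same estimate with different weights |
| Estimated correlation | Another lemma of [4] | Markov's inequality |

Three observations make this possible. They also remove the maximal inequalities needed in Pollard's approach.

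1. Cutting the parameter space along the censoring hyperplanes freezes the censoring indicators. What remains of each score is monotone, so two brackets per cell suffice.
2. One exponential moment, at the single exponent $n^{-2/5}$, is accurate enough at every distance from the true parameter. Neither chaining nor dyadic shells are needed.
3. The resulting estimate is global. Integrating it along rays gives one inequality that contains both strong consistency and the $\sqrt n$ rate. No first-order condition for the estimator is needed.

The individual tools are classical. The use of a grid, monotonicity and an exponential bound goes back to Bahadur [1]. The normalization by $|h|+n^{-1/2}$ is Huber's [6], and the comparison with a quadratic follows Pollard [8]. The integral form of the loss is in the spirit of Knight [7], and counting cells of hyperplanes goes back to Schläfli (see [3]). The deepest result we quote is Lyapunov's central limit theorem.

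The argument exploits the third moments and the boundary rate assumed in [14]. It does not recover Pollard's theorem under his weaker design conditions.

## 2. The theorem

Subject $i=1,\dots,N$ has $n_i\ge1$ observations. The $n_i$ are bounded, and $n=\sum n_i\to\infty$. Write $k=(i,j)$ for an observation and
$$\langle a_k\rangle=n^{-1}\sum_k a_k .$$
Sums over $k\sim l$ run over ordered pairs of distinct observations on the same subject.

The covariates $x_k\in\mathbb R^p$ and $z_k\in\mathbb R^q$ are nonrandom. With $a^+=\max(a,0)$, we observe
$$y_k=(x_k^T\alpha_0+b_k+u_k)^+,\qquad b_k=n^{-1/2}z_k^T\beta_0 .$$
Here $\beta_0$ is fixed, and $\beta_0=0$ is the null hypothesis. The error vectors of different subjects are independent. As in [14], $\delta=P(u_k<0,u_l<0)$ is the same for all $k\sim l$.

Fix $\tau\in(0,1)$, and put $\varphi(u)=\tau-1\{u<0\}$ and $\rho(u)=u\varphi(u)$. Let $\hat\alpha$ be any measurable minimizer, over the parameter space $\mathbb A$, of
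$$Q_n(\alpha)=\sum_k\rho\big(y_k-(x_k^T\alpha)^+\big).$$

Put $r_k=1+|x_k|+|z_k|$. Throughout, $c$ and $C$ denote positive constants, and inequalities are asserted for all large $n$. The conditions are as follows.

- **C1.** $\mathbb A$ is compact and $\alpha_0$ is an interior point.
- **C2.** $\langle r_k^3\rangle\le C$.
- **C3.** For some $\varepsilon_0>0$, $\lambda_{\min}\langle 1\{x_k^T\alpha_0\ge\varepsilon_0\}x_kx_k^T\rangle\ge c$.
- **C4.** The $u_k$ have a common distribution function $F$ with $F(0)=\tau$. It has a bounded density $f$ that is Lipschitz near $0$, and $f(0)>0$.
- **C5.** $\langle1\{|x_k^T\alpha_0|\le|x_k|d\}\rangle\le Cd$ for all $d\ge n^{-1/2}$.

Each follows from the condition with the same number among A1–A5 of [14].

Let $I_k=1\{x_k^T\alpha_0>0\}$, and define
$$J_n=\langle I_kx_kx_k^T\rangle,\qquad K_n=\langle I_kx_kz_k^T\rangle,$$
$$z_k^*=z_k-I_kK_n^TJ_n^{-1}x_k,\qquad D_{3n}=\langle I_kz_k^*z_k^T\rangle .$$
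The $z_k^*$ are the projected covariates of [14]. By C2 and C3, the matrices $J_n$, $J_n^{-1}$, $K_n$ and $D_{3n}$ are bounded, and
$$|z_k^*|\le Cr_k,\qquad \langle I_kz_k^*x_k^T\rangle=0. \tag{1}$$

For nonrandom vector weights $w=(w_k)$, put $W_w=\langle w_kI_k\varphi(u_k)\rangle$. Then $\sqrt nW_w$ has mean zero and covariance
$$\Sigma_n(w)=\tau(1-\tau)\langle I_kw_kw_k^T\rangle+\frac{\delta-\tau^2}{n}\sum_{k\sim l}I_kI_lw_kw_l^T. \tag{2}$$
Set $\Gamma_n=f(0)^{-2}J_n^{-1}\Sigma_n(x)J_n^{-1}$ and $V_n=\Sigma_n(z^*)$.

To define the test, let $\hat I_k=1\{x_k^T\hat\alpha>0\}$, $\hat u_k=y_k-(x_k^T\hat\alpha)^+$ and $L=\sum_{k\sim l}\hat I_k\hat I_l$. Put
$$S_n=\sqrt n\,\langle\hat I_kz_k^*\varphi(\hat u_k)\rangle,\qquad \hat\delta=L^{-1}\sum_{k\sim l}\hat I_k\hat I_l1\{\hat u_k<0,\hat u_l<0\},$$
with $\hat\delta=0$ if $L=0$. Let $\hat V_n$ be (2) with $w=z^*$ and with $\hat I_k,\hat I_l,\hat\delta$ in place of the displayed $I_k,I_l,\delta$. The rank score statistic is $T_n=S_n^T\hat V_n^{-1}S_n$, defined arbitrarily when $\hat V_n$ is singular.

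**Theorem.** *Assume C1–C4.*

**(a)** *$\hat\alpha\to\alpha_0$ almost surely.*

*For the remaining parts, assume C5 as well.*

**(b)** *We have*
$$\sqrt n(\hat\alpha-\alpha_0)=J_n^{-1}K_n\beta_0+f(0)^{-1}J_n^{-1}\sqrt nW_x+o_p(1), \tag{3}$$
$$S_n=f(0)D_{3n}\beta_0+\sqrt nW_{z^*}+o_p(1), \tag{4}$$
$$\hat V_n=V_n+o_p(1). \tag{5}$$

**(c)** *If $\lambda_{\min}(\Gamma_n)\ge c$, then*
$$\Gamma_n^{-1/2}\{\sqrt n(\hat\alpha-\alpha_0)-J_n^{-1}K_n\beta_0\}\Rightarrow N(0,\mathrm{Id}_p).$$

**(d)** *If $\lambda_{\min}(V_n)\ge c$, then*
$$\sup_t\big|P(T_n\le t)-P(\chi_q^2(\nu_n)\le t)\big|\to0,$$
*where the noncentrality is $\nu_n=f(0)^2\beta_0^TD_{3n}^TV_n^{-1}D_{3n}\beta_0$. In particular, $T_n\Rightarrow\chi_q^2$ under the null hypothesis.*

Parts (a) and (c) give Theorem 2.1 of [14], and part (d) gives Theorem 2.2. The printed statements contain some slips and leave the eigenvalue bounds implicit. Section 4 shows that the corresponding corrections are necessary.

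## 3. Proof

Write $\alpha=\alpha_0+h$ and $\hat h=\hat\alpha-\alpha_0$. Choose $R$ so that $|h|\le R$ whenever $\alpha\in\mathbb A$. All constants below are uniform over $|h|\le R$. The letter $w$ denotes nonrandom weights with $|w_k|\le Cr_k$; we need $w=x$ and $w=z^*$. Define
$$I_k(h)=1\{x_k^T(\alpha_0+h)>0\},\qquad \psi_k(h)=I_k(h)\,\varphi(u_k+b_k-x_k^Th),$$
$$\Psi_w(h)=\langle w_k\psi_k(h)\rangle .$$

For $a>0$, we have $v^+<a$ exactly when $v<a$. So the continuous, piecewise linear function $a\mapsto\rho(v^+-a^+)$ has derivative $-1\{a>0\}\varphi(v-a)$ away from its kinks. These two facts give
$$S_n=\sqrt n\,\Psi_{z^*}(\hat h),\qquad \Delta(h):=\frac{Q_n(\alpha_0+h)-Q_n(\alpha_0)}{n}=-\int_0^1h^T\Psi_x(sh)\,ds. \tag{6}$$

Put
$$d(h)=|h|+n^{-1/2},\qquad \kappa(h)=\langle r_k^2\,|I_k(h)-I_k|\rangle .$$
By C2, $\kappa(h)\le C$. If $I_k(h)\ne I_k$, then $|x_k^T\alpha_0|\le|x_k|d(h)$. Hence, when C5 holds, Hölder's inequality gives
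$$\langle|I_k(h)-I_k|\rangle\le Cd(h),\qquad \kappa(h)\le Cd(h)^{1/3}. \tag{7}$$
To treat all parts of the theorem together, let $\gamma_n=n^{-1/2}$ when C5 is assumed, and $\gamma_n=n^{-1/3}$ otherwise.

### 3.1. The uniform estimate

**Lemma 1.** *Almost surely, $W_w\to0$ and, for all large $n$ and all $|h|\le R$,*
$$|\Psi_w(h)-E\Psi_w(h)-W_w|\le Cn^{-1/15}(|h|+\gamma_n). \tag{8}$$

*Proof.* By taking coordinates and then positive and negative parts, we may assume that the $w_k$ are nonnegative scalars.

*An exponential bound.* Let $Y_i$ be independent, with $\lambda|Y_i|\le1$ for some $\lambda>0$. Since $e^v\le1+v+v^2$ for $|v|\le1$,
$$Ee^{\pm\lambda Y_i}\le\exp(\pm\lambda EY_i+\lambda^2EY_i^2).$$
Markov's inequality then gives
$$P\Big(\big|\textstyle\sum_i(Y_i-EY_i)\big|>\lambda\sum_iEY_i^2+t/\lambda\Big)\le2e^{-t}.$$

Take $\lambda=n^{-2/5}$, $t=n^{1/30}$ and $Y_i=\sum_jw_{ij}\zeta_{ij}$, where each $\zeta_k$ is a function of $u_k$ with $|\zeta_k|\le1$. This is allowed for large $n$, because the $n_i$ are bounded and C2 gives $\max_kr_k\le Cn^{1/3}$. By Cauchy–Schwarz, $EY_i^2\le C\sum_jr_{ij}^2E|\zeta_{ij}|$. Thus, outside an event of probability at most $2\exp(-n^{1/30})$,
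$$|\langle w_k(\zeta_k-E\zeta_k)\rangle|\le Cn^{-2/5}\langle r_k^2E|\zeta_k|\rangle+n^{-17/30}. \tag{9}$$

*Cells.* The signs $(-,0,+)$ of $m$ affine functions partition $\mathbb R^p$ into convex cells. Let $A(m,p)$ be the largest possible number of cells. A new function splits a cell into at most three parts, and it splits the cell only if its zero set is a hyperplane meeting that cell. Therefore
$$A(m,p)\le A(m-1,p)+2A(m-1,p-1).$$
Since $A(0,p)=A(m,0)=1$, induction gives $A(m,p)\le(2m+1)^p$.

Apply this to the $n$ functions $x_k^T(\alpha_0+h)$, together with the $O(n)$ hyperplanes of a coordinate grid of spacing $1/(pn)$ covering the ball $|h|\le R$. The ball is cut into $O(n^p)$ nonrandom cells. Each has diameter at most $1/n$, and every $I_k(h)$ is constant on each cell.

*Brackets.* Choose a point $g$ in each cell, and put
$$\psi_k^\pm=I_k(g)\,\varphi(u_k+b_k-x_k^Tg\pm r_k/n),\qquad \zeta_k^\pm=\psi_k^\pm-I_k\varphi(u_k).$$
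Then $|\zeta_k^\pm|\le1$. Since $\varphi$ is nondecreasing, $\psi_k^-\le\psi_k(h)\le\psi_k^+$ throughout the cell. Since $f$ is bounded,
$$E(\psi_k^+-\psi_k^-)\le Cr_k/n,\qquad E|\zeta_k^\pm|\le|I_k(g)-I_k|+Cr_kd(g). \tag{10}$$

*The union bound.* Apply (9) to $\zeta^+$ and $\zeta^-$ for every cell, and also to $\zeta_k=I_k\varphi(u_k)$. The total failure probability is $O(n^p\exp(-n^{1/30}))$, which is summable. By Borel–Cantelli, almost surely all these inequalities hold for large $n$. The last of them gives $W_w\to0$.

For $h$ in the cell of $g$, we have $\kappa(g)=\kappa(h)$ and $d(g)\le2d(h)$. The brackets, (9) and (10) now give
$$\begin{aligned}|\Psi_w(h)-E\Psi_w(h)-W_w|&\le\max_\pm|\langle w_k(\zeta_k^\pm-E\zeta_k^\pm)\rangle|+\langle w_kE(\psi_k^+-\psi_k^-)\rangle\\&\le Cn^{-2/5}\{\kappa(h)+d(h)\}+n^{-17/30}+C/n\\&\le Cn^{-1/15}\{n^{-1/3}\kappa(h)+d(h)\}.\end{aligned}$$
Without C5, use $\kappa(h)\le C$. With C5, use (7) and $n^{-1/3}\le d(h)^{2/3}$ to get $n^{-1/3}\kappa(h)\le Cd(h)$. In both cases (8) follows. ∎

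### 3.2. The mean

**Lemma 2.** *For $|h|\le R$,*
$$E\Delta(h)\ge c|h|^2-Cn^{-1/2}|h|. \tag{11}$$
*If C5 holds, then also*
$$E\Psi_w(h)=f(0)\langle I_kw_k(b_k-x_k^Th)\rangle+O(d(h)^{4/3}). \tag{12}$$

*Proof.* We have
$$E\Psi_w(h)=\big\langle w_kI_k(h)\{F(0)-F(x_k^Th-b_k)\}\big\rangle. \tag{13}$$
Deleting $b_k$ changes this by $O(n^{-1/2})$. So by (6), up to an error $O(n^{-1/2}|h|)$, the mean $E\Delta(h)$ equals
$$\int_0^1\big\langle I_k(sh)\,x_k^Th\,\{F(sx_k^Th)-F(0)\}\big\rangle\,ds .$$
Every term here is nonnegative, so we may discard any of them.

Let $G=\{k:x_k^T\alpha_0\ge\varepsilon_0,\ |x_k|\le M\}$. Since $\langle|x_k|^21\{|x_k|>M\}\rangle\le C/M$, condition C3 lets us fix $M$ so that
$$\lambda_{\min}\langle1\{k\in G\}x_kx_k^T\rangle\ge c.$$
Next fix $s_0\in(0,1]$ so that $s_0MR<\varepsilon_0$ and $f\ge f(0)/2$ on $[-s_0MR,s_0MR]$. For $k\in G$ and $s\le s_0$, we have $I_k(sh)=1$, and the term is at least $sf(0)(x_k^Th)^2/2$. Keeping only these terms proves (11).

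For (12), replace $I_k(h)$ by $I_k$ in (13). By (7), this costs at most $Cd(h)\kappa(h)\le Cd(h)^{4/3}$. By C4, $|F(v)-F(0)-f(0)v|\le Cv^2$ for all real $v$. Linearizing $F$ therefore costs at most $C\langle r_k^3\rangle d(h)^2\le Cd(h)^{4/3}$. ∎

### 3.3. Proof of the theorem

**Step 1: consistency and rate.** Insert (8) into the integral in (6), and use (11). Almost surely, for all large $n$ and all $|h|\le R$,
$$\Delta(h)\ge(c-Cn^{-1/15})|h|^2-C(|W_x|+\gamma_n)|h|.$$
Since $\Delta(\hat h)\le0$, almost surely for large $n$,
$$|\hat h|\le C(|W_x|+\gamma_n). \tag{14}$$
The right side tends to zero almost surely, which proves (a).

Assume C5 from now on. Then $\gamma_n=n^{-1/2}$, and $E|W_x|^2=O(1/n)$ by (2). So (14) also gives $\hat h=O_p(n^{-1/2})$.

**Step 2: the two expansions.** By (8) and (12), almost surely for large $n$, uniformly in $|h|\le R$,
$$\Psi_w(h)=W_w+f(0)\langle I_kw_k(b_k-x_k^Th)\rangle+O\big(n^{-1/15}d(h)+d(h)^{4/3}\big). \tag{15}$$
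For any random $h=O_p(n^{-1/2})$, the remainder is $o_p(n^{-1/2})$, uniformly on the segment from $0$ to $h$.

Take $w=z^*$ and $h=\hat h$. The term in $\hat h$ vanishes by (1), and we obtain (4).

Now take $w=x$. The main term of (15) is $f(0)J_n(h^*-h)$, where
$$h^*=J_n^{-1}\{W_x/f(0)+n^{-1/2}K_n\beta_0\}=O_p(n^{-1/2}).$$
Integrating as in (6) gives, for $h=\hat h$ and for $h=h^*$,
$$\Delta(h)=f(0)\big(\tfrac12h^TJ_nh-h^TJ_nh^*\big)+o_p(1/n).$$
By C1, $\alpha_0+h^*\in\mathbb A$ with probability tending to one. On that event,
$$0\ge\Delta(\hat h)-\Delta(h^*)=\tfrac12f(0)(\hat h-h^*)^TJ_n(\hat h-h^*)+o_p(1/n).$$
Hence $\hat h=h^*+o_p(n^{-1/2})$, which is (3).

**Step 3: the variance estimate.** By (7), $\sum_k|\hat I_k-I_k|=o_p(n)$.

When $\hat I_k=1$, the inequality $\hat u_k<0$ is equivalent to $u_k<x_k^T\hat h-b_k$. With probability tending to one, $|\hat h|\le n^{-1/4}$. The latter inequality then agrees with $u_k<0$ unless $|u_k|\le Cr_kn^{-1/4}$. The expected number of $k$ with $|u_k|\le Cr_kn^{-1/4}$ is $O(n^{3/4})$. Each observation belongs to boundedly many pairs, so
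$$L(\hat\delta-\delta)=\sum_{k\sim l}I_kI_l\big(1\{u_k<0,u_l<0\}-\delta\big)+o_p(n)=o_p(n).$$
The last equality holds because the sum has mean zero and variance $O(n)$.

Write $\hat V_n-V_n=n^{-1}\sum e_{kl}z_k^*z_l^{*T}$, summing over $k=l$ and $k\sim l$, where
$$e_{kk}=\tau(1-\tau)(\hat I_k-I_k),$$
$$e_{kl}=(\hat\delta-\delta)\hat I_k\hat I_l+(\delta-\tau^2)(\hat I_k\hat I_l-I_kI_l)\qquad(k\sim l).$$
These coefficients are bounded, and the preceding estimates show that $\sum|e_{kl}|=o_p(n)$. Hölder's inequality, C2 and $(r_kr_l)^{3/2}\le r_k^3+r_l^3$ give
$$\|\hat V_n-V_n\|\le C\Big(n^{-1}\sum|e_{kl}|^3\Big)^{1/3}\Big(n^{-1}\sum(r_kr_l)^{3/2}\Big)^{2/3}=o_p(1).$$
This proves (5), with no assumption on the size of $L$.

**Step 4: the limit laws.** The vector $\sqrt nW_w$ is a sum of independent centered contributions, one per subject. Their third absolute moments add up to at most $Cn^{-1/2}\langle r_k^3\rangle\to0$. Under the respective eigenvalue bounds, Lyapunov's theorem shows that
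$$\Gamma_n^{-1/2}f(0)^{-1}J_n^{-1}\sqrt nW_x\qquad\text{and}\qquad Z_n:=V_n^{-1/2}\sqrt nW_{z^*}$$
are each asymptotically standard normal. Together with (3), this proves (c).

By (4) and (5),
$$T_n=|Z_n+\mu_n|^2+o_p(1),\qquad \mu_n=f(0)V_n^{-1/2}D_{3n}\beta_0 .$$
The sequence $\mu_n$ is bounded, and $|\mu_n|^2=\nu_n$. Every subsequence has a further subsequence on which $\mu_n$ converges to some $\mu$. Along it, both $T_n$ and $\chi_q^2(\nu_n)$ converge in law to $\chi_q^2(|\mu|^2)$. This law is continuous, so the distribution functions converge uniformly. This proves (d). ∎

## 4. Relation to the printed statements

This section is not needed for the proof.

**Assumptions removed.** We did not use the bound $\max_k|(x_k,z_k)|=O(n^{1/4})$ in A2, the first half of A3, or A7. Nor did we use the convergence of the design matrices in A3, A6 and A8. If $J_n\to D_1$, $K_n\to D_2$ and $D_{3n}\to D_3$, these limits can be substituted in (c) and (d). Since $D_{3n}=\langle I_kz_k^*z_k^{*T}\rangle$ is symmetric, this yields the formulas of [14], read as follows.

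**Two misprints.** The centered quantity in Theorem 2.1(iii) should be $\sqrt n(\hat\alpha-\alpha_0)-D_1^{-1}D_2\beta_0$, as in Lemma A.1 of [14]. The printed centering would contradict consistency. Also, the cross term of $\Gamma_n$ should contain $x_{ij}x_{ij'}^T$, as in (2).

**The constant in A5.** It is understood to be independent of $d$ and $n$. This is how [14] uses it in (A.13), where $d=d_n\to0$.

**The matrix $D_1$.** In the limit law, $D_1$ must be formed with $1\{x_k^T\alpha_0>0\}$, the indicator that appears in (A.8) of [14]. It cannot in general be formed with the indicator $1\{x_k^T\alpha_0\ge\varepsilon_0\}$ of A3.

For example, take $n_i=1$ and $x_k=(1,v_k)^T$, with $v_k$ cycling through $1,2,3$. Let $\mathbb A$ be a small ball around $\alpha_0=(0,1)^T$. Both $\varepsilon_0=1$ and $\varepsilon_0=2$ are admissible, and they give $\det D_1=2/3$ and $1/9$. The literal statement would assign two different limiting covariances to the same estimator.

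**Nondegeneracy.** The statements in [14] invert $\Gamma_n$ and $V_n$ without stating lower bounds on their eigenvalues. Neither bound can simply be omitted. In the following examples, $x_k=1$, $\alpha_0=1$, $\mathbb A=[1/2,3/2]$, $\beta_0=0$, $\tau=1/2$, and the errors are standard normal.

- Let $n_1=1$. For $i\ge2$, let $n_i=2$ and $u_{i2}=-u_{i1}$. Then $\Sigma_n(x)=1/(4n)$. With probability tending to one, $\hat h$ is the median of the errors, namely $\operatorname{sign}(u_{11})\min_i|u_{i1}|$. The standardized estimator $2f(0)n\hat h$ has a two-sided exponential limit, which is not normal.
- Let all $n_i=1$, with $z_1=1$ and all other $z_k=0$. Then $z_k^*=z_k-1/n$, so $|\sqrt nS_n|\le1$ and $n\hat V_n=(1-1/n)/4$. Thus $T_n\le8$ for $n\ge2$, and it cannot converge to $\chi_1^2$.

In the usual case $\tau^2\le\delta<\tau$, formula (2) gives $\Sigma_n(w)\succeq(\tau-\delta)\langle I_kw_kw_k^T\rangle$. The bound in (c) is then automatic, and the bound in (d) holds whenever $D_3$ is positive definite. Parts (a) and (b) need neither bound.

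## References

1. Bahadur, R. R. (1966). A note on quantiles in large samples. *Ann. Math. Statist.* **37**, 577–580.
2. Chetverikov, D., Sørensen, J. R.-V. and Honoré, B. (2026). Asymptotic variance theory for trimmed least squares and trimmed least absolute deviations in censored panel models with fixed effects. arXiv:2605.17052.
3. Cover, T. M. (1965). Geometrical and statistical properties of systems of linear inequalities with applications in pattern recognition. *IEEE Trans. Electron. Comput.* **EC-14**, 326–334.
4. He, X. and Shao, Q.-M. (1996). A general Bahadur representation of M-estimators and its application to linear regression with nonstochastic designs. *Ann. Statist.* **24**, 2608–2630.
5. Hjort, N. L. and Pollard, D. (1993). Asymptotics for minimisers of convex processes. arXiv:1107.3806.
6. Huber, P. J. (1967). The behavior of maximum likelihood estimates under nonstandard conditions. *Proc. Fifth Berkeley Symp.* **1**, 221–233.
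7. Knight, K. (1998). Limiting distributions for $L_1$ regression estimators under general conditions. *Ann. Statist.* **26**, 755–770.
8. Pollard, D. (1985). New ways to prove central limit theorems. *Econometric Theory* **1**, 295–313.
9. Pollard, D. (1990). *Empirical Processes: Theory and Applications.* Institute of Mathematical Statistics.
10. Powell, J. L. (1984). Least absolute deviations estimation for the censored regression model. *J. Econometrics* **25**, 303–325.
11. Powell, J. L. (1986). Censored regression quantiles. *J. Econometrics* **32**, 143–155.
12. Rao, C. R. and Zhao, L. C. (1993). Asymptotic normality of LAD estimator in censored regression models. *Math. Methods Statist.* **2**, 228–239.
13. Shukla, S., Dhar, S. S. and Shalabh (2026). M-estimation in censored regression model under endogeneity. arXiv:2611.09539.
14. Wang, H. J. and Fygenson, M. (2009). Inference for censored quantile regression models in longitudinal studies. *Ann. Statist.* **37**, 756–781. arXiv:0904.0080.
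15. White, H. (1980). Nonlinear regression on cross-section data. *Econometrica* **48**, 721–746.
16. Zhao, L. C. (2004). Linear hypothesis testing in censored regression models. *Statist. Sinica* **14**, 333–347.
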